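# Short circuits through prescribed elements in every proper minor-closed class of binary matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Lokshtanov and Saurabh showed that a circuit containing a given terminal set and at most $k$ further elements can be found in a regular matroid in time $2^{O(k^2\log k)}n^{O(1)}$. They asked whether fixed-parameter tractability extends to every proper minor-closed class of binary matroids. We prove that it does, with a deterministic algorithm running in time $2^{O(k^2)}n^{O(1)}$. The algorithm needs only a matrix representation, and the proof uses no matroid structure theorem. For regular matroids we reduce the time further, to $2^{O(k)}n^{O(1)}$. Both algorithms allow arbitrary integer costs.

## 1. Introduction

In Minimum Spanning Circuit we are given a binary matrix representing an $n$-element matroid $M$, positive integer weights $w$, a set $T$ of terminals, and an integer $\ell$. The question is whether some circuit $C\supseteq T$ has $w(C)\le \ell$. The parameter is $k=\ell-w(T)$, so the number of terminals is unrestricted.

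### Previous results

On general binary matroids the problem is W[1]-hard even with one terminal [8, 15]. With no terminals it contains Even Set, which is W[1]-hard under randomized reductions [3].

Gavenčiak, Král' and Oum [15] gave a fixed-parameter algorithm for two terminals in regular matroids. Fomin, Golovach, Lokshtanov and Saurabh [9] solved the problem for arbitrary $T$ in regular matroids in time $2^{O(k^2\log k)}n^{O(1)}$. To my knowledge this is still the best published result for arbitrary $T$. They asked whether it extends to every proper minor-closed class of binary matroids, and suggested matroid minors structure theory as a route.

More is known for at most one terminal:

- Algorithms for Space Cover give time $2^{O(k)}n^{O(1)}$ on regular matroids [10]. They also give fixed-parameter tractability on low-rank perturbations of graphic matroids and their duals [11].
- With no terminals, Geelen and Kapadia [17] gave randomized polynomial algorithms for girth and cogirth of these perturbations. Cong, Xu and Zhao [5] recently derandomized the cogirth case.

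The algorithms for perturbations take the perturbation as part of the input. Geelen, Gerards and Whittle [16] conjecture that girth is computable in polynomial time in every proper minor-closed class of binary matroids.

### New results

We solve a more general problem.

> **Exact Spanning Circuit.** Given a binary matrix representing $M$, a set $T$, an integer $k\ge0$ and costs $w:E(M)\to\mathbb Z$, find a cheapest circuit $C\supseteq T$ with $|C\setminus T|=k$, or report that there is none.

Minimum Spanning Circuit reduces to this by trying the sizes $0,\dots,\ell-w(T)$. Running times below omit a factor polynomial in the bit length of the input, and we assume $n\geq 2$.

Write $\mathsf P_t=PG(t-1,2)$ for the matroid of all nonzero vectors of $\mathbb F_2^t$. Every binary matroid is a minor of some $\mathsf P_t$, so every proper minor-closed class of binary matroids excludes some $\mathsf P_t$.

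**Theorem 1.** *Let $t\ge2$. If $M\setminus T$ has no $\mathsf P_t$-minor, Exact Spanning Circuit can be solved deterministically in time $2^{O(t2^tk^2)}\,n^{2^{O(t)}}$. In particular, on every proper minor-closed class of binary matroids, Minimum Spanning Circuit can be solved in time $2^{O(k^2)}n^{O(1)}$.*

This answers the question of [9] for binary matroids. The only minor-closed class of binary matroids not covered is the class of all of them, where the problem is W[1]-hard. The cases $|T|\le 1$ show that Even Set and syndrome decoding are fixed-parameter tractable on every proper minor-closed class.

**Theorem 2.** *If $M\setminus T$ is regular, Exact Spanning Circuit can be solved deterministically in time $2^{O(k)}n^{O(1)}$.*

A running time of $2^{o(k)}n^{O(1)}$, even for cographic matroids, would give a subexponential algorithm for 3-SAT (Section 6).

### Method and credit

We compute a small set of vectors, called a *scaffold*, such that every short circuit can be assembled by disjoint unions with all intermediate sums in that set. Dynamic programming then finds an optimal circuit (Section 2). The main work is to show that excluding $\mathsf P_t$ forces a small scaffold that can be computed (Sections 3 and 4).

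The proofs use the following known ideas:

- The dynamic program uses representative families [13, 20, 22] and deterministic truncation, in the spirit of [19].
- Iterative compression is due to Reed, Smith and Vetta [24].
- The combination of minimax and VC-sampling in Section 3 follows Moran and Yehudayoff [23]. Related set-system tools were applied to matroid girth in [7], and spanning cliques were studied in [18].
- The dichotomy in Section 4 is inspired by the delta-system method [14].
- The cographic construction in Section 5 is closely related to the recent edge-unbreakable decompositions of Kumabe [12] and of Anand, Kipouridis and Węgrzycki [1], which also use important cuts. We prove the version we need directly and claim no novelty for that decomposition.

## 2. Scaffolds

A *configuration* is a family $a=(a_e)_{e\in E}$ of vectors over $\mathbb F_2$. Put $a(X)=\sum_{e\in X}a_e$, the *sum* of $X$, and $\langle X\rangle=\operatorname{span}\{a_e:e\in X\}$. We write $X+e$ and $X-e$ for adding and removing an element.

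A *cycle* is a set with sum zero. Circuits are the minimal nonempty cycles, and every cycle is a disjoint union of circuits. Contracting $X$ corresponds to reducing all vectors modulo $\langle X\rangle$.

Let $\Sigma$ be a set of vectors containing $0$. A set $X\subseteq E$ is **$\Sigma$-built** if $a(X)\in\Sigma$ and either $|X|\le1$ or $X$ is the disjoint union of two nonempty $\Sigma$-built sets. We call $\Sigma$ a **$k$-scaffold** if every circuit of size at most $k$ is $\Sigma$-built.

We use four elementary facts.

**(B1)** If $H\subseteq\Sigma$ is a subspace, a disjoint union of $\Sigma$-built sets with sums in $H$ is $\Sigma$-built. In particular, a $k$-scaffold builds every cycle of size at most $k$.

**(B2)** If $X$ is $\Sigma$-built, then $X\setminus F$ is $(\Sigma+\langle F\rangle)$-built.

**(B3)** If a cycle $X$ is $\Sigma$-built and $e\in X$, then $X-e$ is $\Sigma$-built.

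**(B4)** Suppose every cycle of $a$ is a cycle of a configuration $a'$ on the same ground set. Then $\phi:a(X)\mapsto a'(X)$ is a well-defined linear map on $\langle E\rangle$, and $\Sigma$-built sets for $a$ are $\phi(\Sigma\cap\langle E\rangle)$-built for $a'$.

Facts (B1), (B2) and (B4) follow directly by induction. For (B3), follow the construction of $X$ down to $e$. This gives built sets $X=X_0\supset\dots\supset X_m=\{e\}$ whose successive differences are built. The union of the first $i$ differences is $X\setminus X_i$, which has sum $a(X_i)\in\Sigma$.

**Lemma 3.** *Let $\Sigma$ be a $k$-scaffold. If $a(S)=a(F)$ and $|S|+|F|\le k$, then $S$ is $(\Sigma+\langle F\rangle)$-built.*

*Proof.* The cycle $S\triangle F$ is $\Sigma$-built. By (B2), $S\setminus F$ is $(\Sigma+\langle F\rangle)$-built, and its sum lies in $\langle F\rangle$. Add the elements of $S\cap F$ using (B1). ∎

**Lemma 4.** *Suppose we are given $a$, $\Sigma$, a second binary configuration $g$ on $E$, costs $w$, a vector $b$ and an integer $j$. In time $2^{O(j)}(n|\Sigma|)^{O(1)}$ we can find a cheapest $\Sigma$-built $j$-element set that has $a$-sum $b$ and is independent in $g$, or report that there is none.*

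*Proof.* Assume $j\ge1$. Identify the ambient space of $g$, of dimension at most $n$, with the additive group of a finite field $K$ of characteristic two. Such a field can be constructed deterministically in polynomial time [26]. In the $2^j$-dimensional algebra $K[z_1,\dots,z_j]/(z_1^2,\dots,z_j^2)$, put
$$\omega_e=\sum_{i=1}^j g_e^{2^{i-1}}z_i,\qquad \omega(X)=\prod_{e\in X}\omega_e .$$
Then $\omega_e^2=0$, and $\omega_e$ depends $\mathbb F_2$-linearly on $g_e$. Hence $\omega(X)=0$ when $X$ is dependent in $g$.

Suppose $X$ is independent in $g$ and $|X|=h\le j$. The coefficient of $z_1\cdots z_h$ in $\omega(X)$ is the Moore determinant $\det(g_e^{2^{i-1}})_{i\le h,\,e\in X}$. It is nonzero, since otherwise a nonzero additive polynomial of degree at most $2^{h-1}$ would vanish on a subspace with $2^h$ elements. So $\omega(X)\neq0$.

For $\sigma\in\Sigma$ and $1\le h\le j$, let $\mathcal F(\sigma,h)$ be the family of $\Sigma$-built, $g$-independent $h$-sets with sum $\sigma$. By increasing $h$, we compute subfamilies $\mathcal R(\sigma,h)$ of size at most $2^j$ such that
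$$\omega(X)\in\operatorname{span}_K\{\omega(X'):X'\in\mathcal R(\sigma,h),\ w(X')\le w(X)\}\quad\text{for all }X\in\mathcal F(\sigma,h).\tag{1}$$

For $h=1$, the candidates are all members of $\mathcal F(\sigma,1)$. For $h>1$, they are the sets $X_1\cup X_2$ with
$$X_i\in\mathcal R(\sigma_i,h_i),\quad \sigma_1+\sigma_2=\sigma,\quad h_1+h_2=h,\quad \omega(X_1)\omega(X_2)\ne0 .$$
The last condition makes the union disjoint and independent, so every candidate lies in $\mathcal F(\sigma,h)$. Scan the candidates by nondecreasing cost, and keep each one whose $\omega$-value is not spanned by those already kept.

To verify (1) for $h>1$, split $X$ into two built sets, apply (1) to both, and multiply out. This expresses $\omega(X)$ through candidates of cost at most $w(X)$, and hence through kept sets of cost at most $w(X)$.

Since $\omega(X)\ne0$ on $\mathcal F(b,j)$, a cheapest member of $\mathcal R(b,j)$ is optimal. If $b\notin\Sigma$ or this family is empty, there is no solution. ∎

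Fix an order $E=\{e_1,\dots,e_n\}$. Let $a^i$ be the configuration on $E$ obtained by reducing $a$ modulo $Q_i=\langle\{e_{i+1},\dots,e_n\}\rangle$. Thus $a^0$ is zero, $a^n=a$, and each $a^i$ represents a contraction with some loops added.

A **$k$-tower** for $a$ is a sequence $\Sigma_0,\dots,\Sigma_n$ of $k$-scaffolds for $a^0,\dots,a^n$. Its *width* is $\max_i|\Sigma_i|$.

**Lemma 5.** *Given a $(2h+1)$-tower of width $N$ and a vector $b$, in time $2^{O(h)}(nN)^{O(1)}$ we can decide whether some set of at most $h$ elements has sum $b$, and if so find a smallest one.*

*Proof.* Reject if $b\notin\langle E\rangle$. Otherwise we compute, for $i=0,\dots,n$, a smallest set $F_i$ with $a(F_i)\equiv b\pmod{Q_i}$, starting from $F_0=\emptyset$. The optimum is nondecreasing in $i$, so we reject as soon as it exceeds $h$.

At step $i$, one of $F_{i-1}$ and $F_{i-1}\triangle\{e_i\}$ has the right sum modulo $Q_i$. It has at most $h+1$ elements. By Lemma 3 for $a^i$, every solution of size at most $h$ is built over a known set of at most $2^{h+1}N$ vectors. Apply Lemma 4 for $j=0,\dots,h$, with $g$ the standard basis. ∎

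**Lemma 6.** *Let $T\ne\emptyset$. Given a $(2k+1)$-tower of width $N$ for $M\setminus T$, Exact Spanning Circuit can be solved in time $2^{O(k)}(nN)^{O(1)}$.*

*Proof.* Fix $z\in T$. A cycle $C\ni z$ is a circuit exactly when $C-z$ is independent, because in any partition of $C$ into two nonempty cycles one of them avoids $z$.

Reject if $T-z$ is dependent. Otherwise let $g_e$ be $a_e$ modulo $\langle T-z\rangle$. For $S\subseteq E\setminus T$, the set $S\cup T$ is a circuit exactly when $a(S)=a(T)$ and $S$ is independent in $g$.

Use Lemma 5 to find $F\subseteq E\setminus T$ with $|F|\le k$ and $a(F)=a(T)$, and reject if there is none. Let $\Sigma$ be the last scaffold of the tower. By Lemma 3, every feasible $S$ is $(\Sigma+\langle F\rangle)$-built. Lemma 4 finds a cheapest one. ∎

If $T=\emptyset$ and $k\geq1$, try each element as the only terminal, with $k-1$ in place of $k$. It therefore remains to construct towers.

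## 3. A lemma on monotone families of binary subspaces

Fix $t\ge2$ and put $s=(t+1)2^t$. Identify subsets of a finite set $X$ with vectors in $\mathbb F_2^X$. An *atom* of a subspace is an inclusion-minimal nonempty member. Every member of a subspace is a disjoint union of atoms.

**Lemma 7.** *There is an integer $c=2^{O(t)}$ with the following property. Let $X$ be finite, $x\in X$, $Y=X-x$ and $\Theta\subseteq\mathbb F_2^X$. For each $B\subseteq Y$, let $H_B$ be a subspace of $\mathbb F_2^X$. Assume:*

1. *No configuration consisting of the unit vectors and at most $s$ members of $\Theta$ has a $\mathsf P_t$-minor.*
2. *$H_B$ contains $X$ and every $\{y\}$ with $y\in B$, and $H_B\subseteq H_{B'}$ whenever $B\subseteq B'$.*
3. *Every atom of every $H_B$ belongs to $\Theta$.*

*Then $\{x\}\in H_B$ for some $B\subseteq Y$ with $|B|\le c$.*

We use two standard facts about a family $\mathcal G$ of subsets of a finite set that has VC-dimension at most $d$, where $d\ge1$.

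- **Sampling** [28]. For every probability distribution $\mu$ and every $0<\eta\le\frac12$, there is a nonempty sequence of at most $(d/\eta)^{O(1)}$ points such that, for every $G\in\mathcal G$, the fraction of terms in $G$ is within $\eta$ of $\mu(G)$.
- **Duality** [2]. The dual family, consisting of the sets $\{G\in\mathcal G:y\in G\}$, has VC-dimension less than $2^{d+1}$.

*Proof.* If $Y=\emptyset$, take $B=\emptyset$. Assume $Y\ne\emptyset$ and put $\varepsilon=1/(t4^t)$.

The family $\Theta$ has VC-dimension less than $t$. Indeed, if $2^t$ of its members shattered a $t$-set, contracting the unit vectors outside that set would contradict assumption 1.

**Step 1: spreading.** We show that there is an integer $u=2^{O(t)}$ for which the following holds.

> If $J\subseteq Y$ and $J+x\in H_B$, then there are $B'\supseteq B$ with $|B'|\le|B|+u$ and a sequence $J_1,\dots,J_m$ of subsets of $J$, with $1\le m\le u$, such that every $J_i+x$ lies in $\Theta\cap H_{B'}$ and every $y\in Y$ belongs to at most $\varepsilon m$ terms.

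For $R\subseteq Y$, assumption 2 gives $(J\setminus R)+x\in H_{B\cup R}$. Inside this set choose an atom of $H_{B\cup R}$ containing $x$, and write it as $G_R+x$. Then $G_R\subseteq J\setminus R$ and $G_R+x\in\Theta$.

Let $r=2^{O(t)}$ be the sampling bound for dimension $t$ and accuracy $\varepsilon/2$. The family $\mathcal G=\{G_R:|R|\le r\}$ has VC-dimension less than $t$. Given any distribution $\mu$ on $Y$, let $R$ be the set of points of such a sample for $\mathcal G$. Since $G_R$ avoids $R$, we have $\mu(G_R)\le\varepsilon/2$.

By the minimax theorem, there is a distribution on $\mathcal G$ under which each $y\in Y$ is covered with probability at most $\varepsilon/2$. Apply sampling to the dual family with accuracy $\varepsilon/2$. This gives $G_{R_1},\dots,G_{R_m}$, with $m\le2^{O(t)}$ and $|R_i|\le r$, covering each $y$ at most $\varepsilon m$ times. Take $J_i=G_{R_i}$ and $B'=B\cup R_1\cup\dots\cup R_m$.

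**Step 2: choosing $B$.** Apply Step 1 to $J=Y$ and $B=\emptyset$, obtaining $B_0$ and $J_1,\dots,J_m$. For each $i$, apply it again to $J_i$ and $B_0$, obtaining $B_i\supseteq B_0$ and subsets $J_{i,1},\dots,J_{i,m_i}$ of $J_i$. Put $B=\bigcup_iB_i$, so that $|B|\le c:=u+u^2$.

Suppose, for a contradiction, that $\{x\}\notin H_B$. Then some member of $H_B^\perp$ contains $x$. Hence some atom $D$ of $H_B^\perp$ contains $x$.

**Step 3: every pair in $D$ has the form $Z\cap D$ with $Z\in\Theta$.** The orthogonal complement in $\mathbb F_2^D$ of $\{Z\cap D:Z\in H_B\}$ consists of the members of $H_B^\perp$ contained in $D$. These are only $\emptyset$ and $D$. So the traces of $H_B$ on $D$ are exactly the even subsets of $D$.

Given a pair in $D$, take a member of $H_B$ with that trace and partition it into atoms. Every atom has even trace, so one of them has exactly that pair as its trace. It lies in $\Theta$.

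**Step 4: many sets with private elements.** Each $J_{i,j}+x$ meets $D$ evenly, so $J_{i,j}\cap D\ne\emptyset$. Therefore
$$m_i\le\sum_j|J_{i,j}\cap D|\le\varepsilon m_i\,|J_i\cap D| ,$$
which gives $|J_i\cap D|\ge1/\varepsilon\ge t$. Choose a $t$-set $A_i\subseteq J_i\cap D$ for each $i$.

For each $v\in\mathbb F_2^t$, choose $i(v)\in\{1,\dots,m\}$ independently and uniformly. For $v\ne v'$, the probability that $J_{i(v)}$ meets $A_{i(v')}$ is at most $t\varepsilon=4^{-t}$. There are fewer than $4^t$ such ordered pairs, so we can fix a choice for which none of these events occurs.

The sets $A_{i(v)}=\{y_{v,1},\dots,y_{v,t}\}$ are then pairwise disjoint. Their union $U\subseteq D-x$ satisfies $(J_{i(v)}+x)\cap U=A_{i(v)}$ for every $v$.

**Step 5: the minor.** Let $f_1,\dots,f_t$ be the standard basis of $\mathbb F_2^t$. Define a linear map $\psi:\mathbb F_2^X\to\mathbb F_2^t$ by
$$\psi(\{y_{v,j}\})=v_jf_j,\qquad \psi(\{y\})=0\quad\text{for }y\notin U.$$
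It sends the member $J_{i(v)}+x$ of $\Theta$ to $v$.

The kernel of $\psi$ is spanned by the unit vectors with image zero, together with at most $t2^t$ pairs $\{y,y'\}\subseteq U$ whose two elements have equal images. Replace each such pair by a member of $\Theta$ from Step 3. This changes it only by unit vectors outside $D$, which are already in the spanning set, so the span is unchanged.

Contract this spanning set of $\ker\psi$. The vectors $J_{i(v)}+x$ with $v\ne0$ now form $\mathsf P_t$. We have used at most $t2^t+2^t=s$ members of $\Theta$, contradicting assumption 1. ∎

## 4. Proof of Theorem 1

Keep $s$ and $c$ from Section 3. The next proposition turns any tower into a scaffold whose size does not depend on that tower.

**Proposition 8 (compression).** *Let $k$ be odd, and let $a$ represent a matroid $M$ with no $\mathsf P_t$-minor. There is a bound $L=2^{O(sk^2)}(n+1)^{c+2}$ such that, from a $k$-tower of width $N$ for $a$, we can compute a $k$-scaffold for $a$ of size at most $L$ in time $(LN)^{O(1)}$.*

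### 4.1 Blockers

A subspace $W$ **splits** a set $P\subseteq E$ if some nonempty proper subset of $P$ has its sum in $W$. For $1\le j\le k$, put
$$\beta_j=(s+2)k-j .$$
A **blocker** for a pair $(\sigma,j)$ is a subspace of dimension at most $\beta_j$ that splits every $j$-set with sum $\sigma$.

A set $I$ with $1\le|I|\le k$ is **free** if $(a(I),|I|)$ has no blocker. Equivalently, for every subspace $W$ of dimension at most $\beta_{|I|}$, some set with the same size and sum as $I$ is not split by $W$. Singletons are free.

Call $(\sigma,j)$ **admissible** if $\sigma$ is the sum of at most $\min(j,k-j)$ elements.

**Lemma 9.** *Given the tower, in time $2^{O(sk^2)}(nN)^{O(1)}$ we can test whether $(\sigma,j)$ is admissible and, if it is, find a blocker or determine that none exists.*

*Proof.* Since $k$ is odd, $\min(j,k-j)\le(k-1)/2$. So Lemma 5 tests admissibility. For an admissible pair it gives $F$ with $a(F)=\sigma$ and $|F|\le k-j$. By Lemma 3, every $j$-set with sum $\sigma$ is $(\Sigma_n+\langle F\rangle)$-built.

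We first show how to find such a set that is not split by a given subspace $W$. Put $W^+=W+\operatorname{span}(\sigma)$. By taking complements, a set with sum $\sigma$ is split by $W$ exactly when it is split by $W^+$. For $e\in E$, define a configuration $g^e$ by
$$g^e_f=\bigl(a_f\bmod W^+,\ [f=e]\bigr),$$
where the last coordinate is $1$ if $f=e$ and $0$ otherwise.

Let $P$ be a $j$-set with sum $\sigma$. If $P$ is unsplit, it is independent in $g^e$ for every $e\in P$. If $P$ is split, it has a partition into two nonempty sets with sums in $W^+$. For any $e$, one of these avoids $e$, so $P$ is dependent in $g^e$. Thus $n$ calls to Lemma 4 find an unsplit set whenever one exists.

Now branch, starting from $W=\{0\}$. If there is no unsplit set, output $W$ and stop. Otherwise take an unsplit set $P$. If $\dim W=\beta_j$, abandon the branch. If not, branch over the nonempty proper subsets $P'\subset P$, replacing $W$ by $W+\operatorname{span}(a(P'))$.

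Each step increases the dimension, so the search tree has $2^{O(k\beta_j)}$ nodes. If a blocker $W^*$ exists, it splits every set $P$ we encounter. Hence some branch stays inside $W^*$, and that branch succeeds. ∎

Fix a deterministic implementation of this algorithm. Let $W(\sigma,j)$ be the blocker it returns, or $\{0\}$ if it returns none. Put
$$\Gamma(\sigma)=\bigcup_{j=1}^kW(\sigma,j),\qquad\text{so that}\qquad|\Gamma(\sigma)|\le k2^{(s+2)k}.$$

### 4.2 The new scaffold

Consider all subspaces of dimension at most $k$ that can be obtained as follows:

1. Start from $H=\langle B\rangle$, where $B\subseteq E$ and $|B|\le c+2$.
2. At most $k$ times, choose $\sigma\in H$ and $\gamma\in\Gamma(\sigma)$, and replace $H$ by $H+\operatorname{span}(\gamma)$.

Let $\Sigma$ be their union. Each extension step has $2^{O(sk)}$ choices. This gives the size bound in Proposition 8, and Lemma 9 gives the time bound. It remains to prove that $\Sigma$ is a $k$-scaffold.

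Fix a circuit $C$ with $|C|\le k$ and an element $e\in C$. Put $S=C-e$ and $V=\langle S\rangle$. Then $S$ is independent and $a(S)=a_e$. For every nonempty $I\subseteq S$, the pair $(a(I),|I|)$ is admissible, because $I$ and $C\setminus I$ have the same sum.

For $B\subseteq S$, let $\operatorname{cl}(B)$ be the smallest subspace $H$ of $V$ such that
$$\langle B+e\rangle\subseteq H\qquad\text{and}\qquad \Gamma(\sigma)\cap V\subseteq H\ \text{ for all }\sigma\in H .$$
This operator is monotone. Since $\dim V<k$, the space $\operatorname{cl}(B)$ is reached from $\langle B+e\rangle$ in at most $k$ extension steps. Hence
$$\operatorname{cl}(B)\subseteq\Sigma\qquad\text{whenever }|B|\le c+1.\tag{2}$$

**Claim A.** *Let $J\subseteq I\subseteq S$, where $J$ is free and $I$ is not. If $a(I)\in\operatorname{cl}(B)$, then $I$ has a partition into two nonempty sets with sums in $\operatorname{cl}(B)$, one of which contains $J$.*

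*Proof.* The space $W=W(a(I),|I|)$ is a blocker. The space $W'=W+\langle I\setminus J\rangle$ has dimension at most
$$\beta_{|I|}+|I|-|J|=\beta_{|J|}.$$
Choose a set $P$ with the same size and sum as $J$ that is not split by $W'$, taking $P=J$ if $|J|=1$. Then $P$ is disjoint from $I\setminus J$: when $|P|\geq2$, a common element would show that $W'$ splits $P$.

The set $P\cup(I\setminus J)$ has the same size and sum as $I$. So it has a nonempty proper subset $Z$ with $a(Z)\in W$. Then $a(Z\cap P)\in W'$, and hence $Z\cap P$ is $\emptyset$ or $P$.

In the second case, replace $P$ by $J$ in $Z$. In both cases we get a nonempty proper subset of $I$ that contains or avoids $J$. Its sum lies in $W\cap V\subseteq\operatorname{cl}(B)$. Its complement in $I$ therefore also has its sum in $\operatorname{cl}(B)$. ∎

**Claim B.** *If $I_1,\dots,I_h\subseteq S$ are free and $h\le s+1$, then the set of vectors $\{a_y:y\in S\}\cup\{a(I_1),\dots,a(I_h)\}$ represents a minor of $M$.*

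*Proof.* We may assume that the $I_i$ are distinct and are not singletons. Successively choose $P_i$, with the same size and sum as $I_i$, not split by
$$U_i=\langle S\cup P_1\cup\dots\cup P_{i-1}\rangle .$$
This is possible because $\dim U_i\le(s+1)k\le\beta_{|I_i|}$. As before, $S,P_1,\dots,P_h$ are pairwise disjoint.

Choose $p_i\in P_i$. No nonempty subset of $P_i-p_i$ has its sum in $U_i$. Consequently $Q=\langle\bigcup_i(P_i-p_i)\rangle$ meets $V$ only in $0$, as one sees by considering the largest index used in a sum.

Contract $\bigcup_i(P_i-p_i)$. The quotient map is injective on $V$, and $a_{p_i}\equiv a(I_i)\pmod Q$. Restricting to $S\cup\{p_1,\dots,p_h\}$ gives the required minor. ∎

**Claim C.** *For every free $J\subseteq S$, there is $B\subseteq S\setminus J$ with $|B|\le c$ and $a(J)\in\operatorname{cl}(B)$.*

*Proof.* Let $x$ be a new symbol and put $X=(S\setminus J)+x$. For $Z\subseteq X$, obtain $\widehat Z\subseteq S$ by replacing $x$, if present, with $J$. The map $Z\mapsto a(\widehat Z)$ is linear, and it is injective because $S$ is independent. Put
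$$\Theta=\{Z\neq\emptyset:\widehat Z\text{ is free}\},\qquad H_B=\{Z:a(\widehat Z)\in\operatorname{cl}(B)\}.$$

We check the three assumptions of Lemma 7.

1. Apply Claim B to the at most $s$ chosen free sets together with $J$, which accounts for the unit vector $\{x\}$. The configuration in question is a minor of $M$, so it has no $\mathsf P_t$-minor.
2. This follows from the definition of $\operatorname{cl}$ and from $a(\widehat X)=a_e$.
3. Suppose $Z$ is an atom of $H_B$ and $\widehat Z$ is not free. Apply Claim A to $\widehat Z$, using the free subset $J$ if $x\in Z$, and any singleton of $\widehat Z$ otherwise. This partitions $Z$ into two nonempty members of $H_B$, a contradiction.

Lemma 7 gives $\{x\}\in H_B$ for some $B$ with $|B|\le c$, as required. ∎

**Claim D.** *If $I,B\subseteq S$, $|B|\le c+1$ and $a(I)\in\operatorname{cl}(B)$, then $I$ is $\Sigma$-built.*

*Proof.* By (2), $a(I)\in\Sigma$. We use induction on $|I|$, simultaneously for all $B$. The case $|I|\le1$ is immediate, so let $|I|\ge2$.

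If $I$ is not free, Claim A with $J$ a singleton partitions it into two smaller sets with sums in $\operatorname{cl}(B)$. Both are built by induction.

If $I$ is free, Claim C gives $B'$ with $|B'|\le c$ and $a(I)\in\operatorname{cl}(B')$. Choose $y\in I$. Both $\{y\}$ and $I-y$ have sums in $\operatorname{cl}(B'+y)$, so both are built by induction. ∎

Claim D with $I=S$ and $B=\emptyset$ shows that $S$ is built. Since $a_e\in\Sigma$ and $0\in\Sigma$, so is $C$. This proves Proposition 8. ∎

### 4.3 Constructing the tower

Let $a$ represent $M\setminus T$ and put $k'=2k+1$. None of the configurations $a^i$ has a $\mathsf P_t$-minor. Let $L$ be the bound of Proposition 8 for $k'$.

Start with $\Sigma_0=\{0\}$. Suppose that we have $k'$-scaffolds $\Sigma_0,\dots,\Sigma_{i-1}$ for $a^0,\dots,a^{i-1}$, each of size at most $L$.

Let $\pi$ be the quotient map that takes $a^i$ to $a^{i-1}$. Its kernel has at most two vectors. Every circuit of $a^i$ is a cycle of $a^{i-1}$. So $\Sigma'=\pi^{-1}(\Sigma_{i-1})$ is a $k'$-scaffold for $a^i$, of size at most $2L$.

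Since $(a^i)^j=a^{\min(i,j)}$, the sequence
$$\Sigma_0,\dots,\Sigma_{i-1},\Sigma',\dots,\Sigma'$$
is a $k'$-tower for $a^i$ of width at most $2L$. Proposition 8 turns it into a $k'$-scaffold $\Sigma_i$ for $a^i$ of size at most $L$.

In total time $L^{O(1)}$ we obtain a $(2k+1)$-tower of width at most $L$ for $M\setminus T$. Lemma 6 completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Minors of regular matroids are regular, and adding loops preserves regularity. By Lemma 6, it therefore suffices to prove the following.

**Proposition 10.** *Given a binary representation of a regular matroid, a $k$-scaffold can be computed in time $2^{O(k)}n^{O(1)}$.*

We use Seymour's theorem [25]: every regular matroid is obtained by 1-, 2- and 3-sums from graphic matroids, cographic matroids and copies of the rank-five matroid $R_{10}$. Such a decomposition, together with the graphs, can be found in polynomial time [27]. By (B4), we may use any binary representation of each piece.

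For $R_{10}$, take all 32 vectors of its span. For a graphic matroid, use the incidence representation and take all vectors of Hamming weight zero or two. A graph cycle is then built by adding its edges in cyclic order.

### 5.1 Cographic matroids

Let $M=M^*(G)$. We may assume that the multigraph $G$ is connected. Write $\delta(A)$ for the set of edges leaving $A$, put $d(A)=|\delta(A)|$, and write $E[U]$ for the set of edges with both ends in $U$. The cycles of $M$ are the cuts $\delta(A)$. Its circuits are the *bonds*: nonempty cuts both of whose sides induce connected subgraphs.

We use the standard theorem on important cuts [21, 4]; see [6, Section 8.2].

> Given a multigraph $H$, disjoint nonempty vertex sets $X,Y$ and an integer $k$, one can list in time $4^k|H|^{O(1)}$ at most $4^k$ sets $R$ with $X\subseteq R\subseteq V(H)\setminus Y$, with the following property. If $X\subseteq A\subseteq V(H)\setminus Y$, $d_H(A)\le k$, and every component of $H[A]$ meets $X$, then some listed $R$ satisfies $A\subseteq R$ and $d_H(R)\le d_H(A)$.

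Call $U\subseteq V(G)$ a *region* if $|U|\ge2$ and $d(U)\le2k$.

**Lemma 11.** *For a region $U$, in time $2^{O(k)}n^{O(1)}$ we can compute a family $\mathcal R(U)$ of proper subsets $R\subset U$, each with $d(R)\le2k$, with the following property. Every bond of size at most $k$ whose two sides both meet $U$ has a side $A$ such that $A\cap U$ is contained in a member of $\mathcal R(U)$.*

*Proof.* Let $\partial U$ be the set of at most $2k$ vertices of $U$ incident with $\delta(U)$. For all $x,y\in U$ and all ordered partitions of $\partial U\cup\{x,y\}$ into nonempty sets $X,Y$, apply the theorem in $G[U]$. Keep the listed sets $R$ that have $d(R)\le2k$ in $G$.

For a bond $\delta(A)$ as in the statement,
$$d(U\cap A)+d(U\setminus A)\le d(U)+2k\le4k .$$
Choose the side $A$ so that $d(U\cap A)\le2k$. Take $x\in U\cap A$ and $y\in U\setminus A$, and let $X,Y$ be the partition induced by $A$.

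Since $G[A]$ is connected, each component of $G[U\cap A]$ either meets $\partial U$ or is all of $A$. In both cases it meets $X$. So some listed $R$ contains $U\cap A$ and has no larger cut in $G[U]$. It agrees with $A$ on $\partial U$, and therefore $d(R)\le d(U\cap A)\le2k$. ∎

**Lemma 12.** *In time polynomial in $n+|\mathcal R(U)|$, we can find a partition $\mathcal P$ of $U$ into singletons and regions properly contained in $U$, with the following property. For every $R\in\mathcal R(U)$, the set*
$$F(U,R)=\Bigl\{e\in\bigcup_{P\in\mathcal P}\delta(P): e\text{ has an end in }R\Bigr\}$$
*has at most $d(R)$ edges.*

*Proof.* Start with the partition into singletons. Suppose some $R$ violates the bound. For each part $P$, let $x_P$ count the edges from $P\cap R$ to $P\setminus R$, and let $y_P$ count the edges from $P\cap R$ to $V(G)\setminus P$.

Suppose $F(U,R)$ has $p$ edges with both ends in $R$ and $q$ edges with exactly one. Then $\sum_Py_P=2p+q$ and $\sum_Px_P=d(R)-q$. Hence
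$$\sum_P(y_P-x_P)=2|F(U,R)|-d(R)>d(R).\tag{3}$$

Put $\mathcal Q=\{P:y_P>x_P\}$ and $R'=R\cap\bigcup\mathcal Q$. Replace each $P\in\mathcal Q$ by $P\setminus R$, add the part $R'$, and discard empty parts. For $P\in\mathcal Q$,
$$d(P\setminus R)=d(P)-(y_P-x_P)<d(P).$$
In passing from $\delta(R)$ to $\delta(R')$, the edges counted by $x_P$ for $P\notin\mathcal Q$ disappear, and each new edge is counted by some $y_P$ with $P\notin\mathcal Q$. Thus
$$d(R')\le d(R)+\sum_{P\notin\mathcal Q}(y_P-x_P)\le d(R)\le 2k.$$

So all parts are still singletons or regions properly contained in $U$. The potential $\sum_Pd(P)$ decreases by at least $\sum_{P\in\mathcal Q}(y_P-x_P)-d(R)$, which is positive by (3). The potential is initially at most $2n$, so there are at most $2n$ steps. ∎

Apply these two lemmas to $U=V(G)$, and then recursively to every non-singleton part. (If $G$ has one vertex, there are no bonds.) The regions encountered form a laminar family, so there are fewer than $|V(G)|$ of them. Put
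$$\Sigma=\{0\}\cup\bigcup_U\ \bigcup_{R\in\mathcal R(U)}\langle F(U,R)\rangle .$$
Each of these spans has at most $4^k$ vectors, so $\Sigma$ is computed in time $2^{O(k)}n^{O(1)}$.

Let $C$ be a bond of size at most $k$. We show by induction that $C\cap E[U]$ is $\Sigma$-built for every region or singleton $U$ in the recursion.

If $U$ lies on one side of $C$, this set is empty. Otherwise Lemma 11 gives a side $A$ and a set $R\in\mathcal R(U)$ with $A\cap U\subseteq R$. Write $F=F(U,R)$. The set $C\cap E[U]$ is a disjoint union of pieces of two kinds:

- Single edges joining different parts of the partition of $U$. Each has an end in $A\cap U$, so it belongs to $F$.
- The sets $C\cap E[P]$ for the parts $P$, which are built by induction. The cut $\delta(A\cap P)$ has sum zero, and it consists of $C\cap E[P]$ together with some edges of $F$. Hence $a(C\cap E[P])\in\langle F\rangle$.

By (B1), $C\cap E[U]$ is built. Taking $U=V(G)$ shows that $\Sigma$ is a $k$-scaffold.

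### 5.2 Sums

Let $M$ be a 1-, 2- or 3-sum of $M_1$ and $M_2$, which have ground sets $E_1$ and $E_2$. The set $D=E_1\cap E_2$ is empty, a single element that is a loop in neither matroid, or a common three-element circuit. The ground set of $M$ is $E_1\triangle E_2$. Its cycles are the sets $Z_1\triangle Z_2$, where $Z_i$ is a cycle of $M_i$ and $Z_1\cap D=Z_2\cap D$.

Take the quotient of $\mathbb F_2^{E_1\cup E_2}$ by the sum of the two cycle spaces, and let $a_e$ be the image of the unit vector of $e$. Restricted to $E_1\triangle E_2$, this configuration represents $M$. Use (B4) to map $k$-scaffolds $\Sigma_1,\Sigma_2$ for $M_1,M_2$ into the quotient, and let $\Sigma$ be the union of the images.

Let $C=Z_1\triangle Z_2$ be a circuit of $M$ with $|C|\le k$. If $|Z_i\cap D|\ge2$, replace both $Z_i$ by $Z_i\triangle D$. There are then two cases.

- **$Z_i\cap D=\emptyset$.** Both $Z_i$ are cycles of $M$, so $C$ equals one of them. It is a circuit of the corresponding $M_i$, and hence is $\Sigma$-built.
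- **$Z_i\cap D=\{f\}$.** Since $f$ is not a loop, both sets $Z_i-f$ are nonempty, and so $|Z_i|\le k$. Each $Z_i$ is a circuit of $M_i$: otherwise it would contain a circuit avoiding $f$, which would be a cycle of $M$ properly contained in $C$. By (B3), both sets $Z_i-f$ are $\Sigma$-built. So is their disjoint union $C$.

Thus $\Sigma$ is a $k$-scaffold for $M$ of size at most $|\Sigma_1|+|\Sigma_2|$. Applying this along the decomposition proves Proposition 10, and with it Theorem 2. ∎

## 6. Limits

The following reduction shows what a further improvement of Theorem 2 would entail.

**Proposition 13.** *A 3-SAT formula with $\nu$ variables and $\mu$ clauses reduces in polynomial time to unit-weight Minimum Spanning Circuit on a cographic matroid with $k\le4\nu+3\mu$. Hence time $2^{o(k)}n^{O(1)}$ would give time $2^{o(\nu+\mu)}$ for 3-SAT.*

*Proof.* Take vertices $p$ and $q$, one vertex for each literal, and one for each clause. The terminal edges are $pq$, an edge between each pair of complementary literals, and an edge from $q$ to each clause. The other edges join each literal to both $p$ and $q$, and each clause to its literals. Let $k$ be the number of nonterminal edges, so that the size bound imposes no restriction.

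A cut contains all terminals exactly when the side $A$ containing $p$ consists of $p$, all clauses, and one literal of each variable. The other side is then connected through $q$. The side $A$ is connected exactly when every clause has a literal in $A$. So a bond containing all terminals exists if and only if the formula is satisfiable. ∎

The exponent of $n$ in Theorem 1 depends on the class. The results here do not settle the polynomial-time girth conjecture of [16], or the version of the question in [9] for larger finite fields.
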